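# Minimal tests for learning the $Q$-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The design of a cognitive assessment decides what can be learned from its responses. This is well understood for the DINA model, but not for the general diagnostic model (G-DINA) that contains it. We determine how many items the general model needs for strict identifiability with $k$ attributes. If the $Q$-matrix is known, the minimum is within two items of the Ledermann bound of factor analysis, and so equals $k+\sqrt{2k}+O(1)$. In particular, the conditions that characterize identifiability for DINA do not suffice. If the $Q$-matrix must be learned and $k\ge23$, the minimum is exactly $2k+\min\{n:\binom n{\lfloor n/2\rfloor}\ge k\}$. For sparse designs, we also give a necessary and sufficient condition for the $Q$-matrix to be learnable.

## 1. Introduction

Cognitive diagnosis uses the responses to $m$ items to infer which of $k$ binary attributes a subject possesses. The $Q$-matrix [17] records the attributes required by each item. In the DINA model [10], an item only separates subjects who have all its required attributes from those who do not. General models such as G-DINA [5] and the log-linear model [9] allow a separate response probability for each combination of required attributes.

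Liu, Xu and Ying [14] asked when the $Q$-matrix can be learned from the responses, and gave sufficient conditions for the DINA model with known guessing probabilities. Unknown guessing was treated in [3]. Gu and Xu [7, 8] then showed that the DINA model is identifiable, with $Q$ known or unknown, exactly when $Q$ contains an identity matrix and the remaining rows form a matrix whose columns are distinct and have at least two ones each. We call these the *DINA conditions*. They can be met with about $k+\log_2k$ items. Recently, Lin and Xu [13] studied Boolean factor models, whose items are also two-valued, without assuming an identity submatrix.

Much less is known for the general model. The DINA conditions remain necessary. The published sufficient conditions known to us [4, 6, 12, 18, 19] use two disjoint sets of items that each resolve all $2^k$ profiles, together with further items. They therefore need at least $2k+1$ items. The gap is hard to close by counting parameters, because the model has far more cell probabilities than parameters throughout most of this range.

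The purpose of this paper is to close the gap in test length. We obtain three main results.

1. With $Q$ known, $k+\sqrt{2k}+O(1)$ items are necessary and sufficient. The lower bound comes from a new obstruction that counts pairs of items.
2. With $Q$ unknown, the minimum is about twice as large, and we find it exactly for $k\ge23$. In the DINA model, not knowing $Q$ costs no additional items.
3. A sparse $Q$-matrix is learnable if and only if it contains two identity matrices and the columns of the remainder are pairwise incomparable. For such designs, this answers the strict identifiability question raised in [8], where the general model was studied under generic identifiability.

Section 2 specifies the model and states the results on test length. Sections 3 and 4 treat known and unknown $Q$-matrices, respectively, and Section 5 discusses what remains open. Section 6 contains the proofs, apart from three technical arguments in the Appendix.

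## 2. Model specifications and basic results

### 2.1. The general model

We use the model of [8]. Write $[k]=\{1,\dots,k\}$, and assume that the true number of attributes satisfies $k\ge2$.

*Attributes.* A subject has an unobserved profile $\mathbf A=(A^1,\dots,A^k)\in\{0,1\}^k$. Its distribution $p$ is arbitrary, subject to $p(\mathbf A)>0$ for all $\mathbf A$. We write $\mathbf 1$ for the full profile and $\mathbf 1_{-j}$ for the profile lacking only attribute $j$.

*$Q$-matrix.* This is an $m\times k$ binary matrix without zero rows. Item $i$ requires the attributes in $S_i=\{j:Q_{ij}=1\}$. It is a *pure item* for $j$ if $S_i=\{j\}$. The matrix is *complete* if every attribute has a pure item.

*Responses.* Given $\mathbf A$, the responses $R^1,\dots,R^m$ are independent Bernoulli variables with success probabilities $\theta_i(\mathbf A)\in(0,1)$. These satisfy

$$\theta_i(\mathbf A)\text{ depends only on }(A^j:j\in S_i),\tag{2.1}$$

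$$\theta_i(\mathbf A)<\theta_i(\mathbf 1)\quad\text{if }A^j=0\text{ for some }j\in S_i.\tag{2.2}$$

We denote the distribution of the responses by $P(Q,\theta,p)$. A parameter is *monotone* if, in addition, every $\theta_i$ is nondecreasing in every attribute. An example that we use repeatedly is the *reference parameter*, in which $p$ is uniform and $\theta_i(\mathbf A)=\frac14+\frac12\prod_{j\in S_i}A^j$.

### 2.2. Identifiability

Write $Q\sim\bar Q$ if the two matrices differ by a permutation of columns.

**Definition 2.1.** The matrix $Q$ is *identifying* if $P(Q,\theta,p)=P(Q,\bar\theta,\bar p)$ always implies $(\theta,p)=(\bar\theta,\bar p)$. It is *learnable* if $P(Q,\theta,p)=P(\bar Q,\bar\theta,\bar p)$, with $\bar Q$ any $m\times k$ $Q$-matrix, always implies that the two triples agree after relabeling the attributes.

**Definition 2.2.** A *rival* of $Q$ is an $m\times k$ $Q$-matrix $\bar Q\nsim Q$ such that $P(Q,\theta,p)=P(\bar Q,\bar\theta,\bar p)$ for some parameters. It is a *monotone rival* if both parameters can be taken monotone.

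Learnability is called joint strict identifiability in [8]. Having no rival means that the $Q$-matrix itself is identifiable.

### 2.3. Example

Let $B$ be an $n\times k$ binary matrix without zero rows or columns. Draw $(\mathbf A,\bar{\mathbf A})\in\{0,1\}^k\times\{0,1\}^n$ with probability proportional to $\exp(\bar{\mathbf A}^\top B\mathbf A)$. This is a restricted Boltzmann machine [16]. Obtain $k+n$ responses by flipping each coordinate independently with probability $1/4$.

Given $\mathbf A$, the coordinates of $\bar{\mathbf A}$ are independent, and $\bar A^i$ has log-odds $\sum_jB_{ij}A^j$. The symmetric statement holds given $\bar{\mathbf A}$. Either vector can therefore serve as the attribute profile. The same response distribution arises, with monotone parameters, from

$$Q=\begin{pmatrix}\mathcal I_k\\B\end{pmatrix}\qquad\text{and}\qquad\bar Q=\begin{pmatrix}B^\top\\\mathcal I_n\end{pmatrix}.\tag{2.3}$$

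For instance, let $B$ have rows $110$, $011$ and $101$. Both matrices satisfy the DINA conditions, and both are identifying by Theorem 3.1 below. Yet each is a rival of the other.

### 2.4. Basic results

Let $m_{\rm known}(k)$ and $m_{\rm unknown}(k)$ be the least numbers of rows of an identifying and of a learnable matrix with $k$ columns. Put

$$L(k)=k+\min\Big\{n:\binom n2\ge k\Big\},\qquad s(k)=\min\Big\{n:\binom n{\lfloor n/2\rfloor}\ge k\Big\}.$$

The number $L(k)$ is the least $m>k$ with $(m-k)^2\ge m+k$. This is Ledermann's bound [11] for a linear model with $k$ factors.

**Theorem 2.3.**

(a) For every $k\ge2$, we have $L(k)-2\le m_{\rm known}(k)\le L(k)$.

(b) For every $k\ge2$, we have $2k+1\le m_{\rm unknown}(k)\le2k+s(k)$.

(c) For every $k\ge23$, we have $m_{\rm unknown}(k)=2k+s(k)$, and every $Q$-matrix with fewer rows has a rival.

Parts (a) and (b) remain true if only monotone parameters are admitted.

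**Remark 2.1.** Some minimal test lengths are as follows. The DINA column comes from [7, 8].

| $k$ | DINA, $Q$ known or unknown | General model, $Q$ known | General model, $Q$ unknown |
|---|---|---|---|
| 30 | 36 | 37–39 | 67 |
| 100 | 107 | 113–115 | 209 |
| 1000 | 1010 | 1044–1046 | 2013 |

## 3. The general model with a known $Q$-matrix

An identifying matrix must be complete (Lemma 6.1). In this section we therefore take $Q=\binom{\mathcal I_k}{B}$. We call the first $k$ items *anchors* and the others *extra items*. Consider the following condition.

**C1.** For every nonempty $W\subseteq[k]$, there are an extra item $i$ with $S_i\cap W=\{j_1,\dots,j_d\}\ne\emptyset$ and extra items $l_1,\dots,l_d$, different from $i$, such that

$$j_t\in S_{l_t}\cap S_i\cap W\subseteq\{j_1,\dots,j_t\},\qquad t=1,\dots,d.$$

**Theorem 3.1.** Under C1, $Q$ is identifying. In particular, $Q$ is identifying if every attribute is required by at least two extra items and no two extra items share more than one attribute.

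For $W\subseteq[k]$, let $n_1(W)$ be the number of extra items that require an attribute in $W$. Let $n_2(W)$ be the number of unordered pairs of extra items that share an attribute in $W$.

**Theorem 3.2.** If some nonempty $W\subseteq[k]$ satisfies

$$|W|\ge n_2(W)+2n_1(W),\tag{3.1}$$

then two different monotone parameters for $Q$ give the same response distribution.

**Remark 3.1.** Theorem 3.2 shows that the DINA conditions do not suffice for the general model. Take five extra items, and let the columns of $B$ be all $20$ vectors with two or three ones. The resulting $25\times20$ matrix satisfies the DINA conditions, but $20=\binom52+2\cdot5$.

Measuring each attribute more often does not repair this. For every $n\ge7$, inequality (3.1) holds when the columns of $B$ are all vectors of length $n$ with $\lfloor n/2\rfloor$ ones.

## 4. Extension to an unknown $Q$-matrix

### 4.1. A criterion for learnability

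Call a set $Y\subseteq[k]\setminus\{j\}$ *blind for $j$* if no item $i$ with $|S_i|\ge2$ satisfies $j\in S_i\subseteq Y\cup\{j\}$. Let $\nu_j$ be the number of such sets. We use three conditions.

**C2.** After reordering the items, $Q$ consists of two copies of $\mathcal I_k$ followed by a matrix $B$, possibly with no rows.

**C3.** For all distinct $j,j'$, some row of the matrix $B$ in C2 requires $j$ but not $j'$.

**C4.** For every $j$, we have $\nu_j\ge(m+1)^2$.

Condition C4 is a sparsity condition. Suppose that $j$ is required by $d$ items that are not pure, and choose one other attribute from each. Every set avoiding the chosen attributes is blind, so $\nu_j\ge2^{k-1-d}$. Thus C4 holds whenever each attribute is required by at most $k-1-2\log_2(m+1)$ items that are not pure.

**Theorem 4.1.**

(a) Under C2 and C3, $Q$ is learnable, and none of its response distributions arises from a model with fewer than $k$ attributes.

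(b) Suppose that $Q$ satisfies C2 or C4. Then the following are equivalent:

1. $Q$ is learnable;
2. $Q$ has no rival;
3. $Q$ satisfies both C2 and C3.

No side condition is needed if the test is required to remain learnable as part of a longer assessment.

**Corollary 4.2.** An arbitrary $Q$-matrix satisfies C2 and C3 if and only if the block diagonal matrix $\operatorname{diag}(Q,Q_1)$ is learnable for every $Q_1$ satisfying C2 and C3.

**Remark 4.1.** Two identity matrices also appear in the sufficient conditions of [18, 19], together with a separation condition on the item parameters. The main point of Theorem 4.1 is the converse. Lee and Gu [12] replace the identity matrices by triangular ones. They assume that distinct configurations of the required attributes have distinct response distributions, which excludes multi-attribute DINA items, so their result does not conflict with ours. Their subset condition resembles C3, but concerns the whole matrix.

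**Remark 4.2.** The side condition in Theorem 4.1(b) cannot be omitted. Let $k=3$. Take one item requiring $\{3\}$, and $16$ items requiring each of $\{1\}$, $\{2\}$, $\{1,3\}$ and $\{2,3\}$. This matrix violates C2, but we show in the Appendix that it is learnable.

### 4.2. Consistency result

We adapt the minimum distance estimator of [14] so that it also estimates $k$. Let $\hat P$ be the empirical response distribution of $N$ independent subjects. Say that a triple *fits* if its response distribution is within Euclidean distance $N^{-1/3}$ of $\hat P$.

Let $\hat k$ be the least number of attributes in a triple that fits. It exists because the distributions generated by $\mathcal I_m$ are dense. Let $\Theta(k',t)$ be the compact set of triples with $k'$ attributes in which all values of $p$, $\theta_i$ and $1-\theta_i$, and all gaps in (2.2), are at least $1/t$. Take the least positive integer $t$ for which $\Theta(\hat k,t)$ contains a triple that fits, and let $(\hat Q,\hat\theta,\hat p)$ be such a triple.

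**Corollary 4.3.** Under C2 and C3, almost surely $\hat k=k$ and $\hat Q\sim Q$ for all large $N$. After relabeling the attributes, $(\hat\theta,\hat p)\to(\theta,p)$ almost surely.

## 5. Discussion

Confirmatory and exploratory analyses under the general model call for different designs. If $Q$ is trusted, one pure item per attribute and about $\sqrt{2k}$ further items suffice. If $Q$ is to be learned from a sparse design, a second pure item for every attribute is unavoidable.

Several questions remain. First, we have not removed the two-item gap in Theorem 2.3(a), or determined $m_{\rm unknown}(k)$ for $k<23$. Second, our conditions do not classify all matrices. With $Q$ known, some designs fall under neither theorem of Section 3. With $Q$ unknown, Theorem 4.1 does not cover designs that violate both C2 and C4.

Third, Theorem 2.3(c) and the necessity of C2 use rival parameters that satisfy the standard constraint (2.2) but need not be monotone. Under full monotonicity, we determine the minimal length only to within the $O(\log k)$ items of part (b).

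Finally, our lower bounds concern guarantees for every parameter value, and do not rule out generic identifiability of shorter tests. We also make no claim that the estimator in Section 4.2 can be computed efficiently.

## 6. Proofs of the theorems

### 6.1. Preliminary lemmas and propositions

We regard functions on $\{0,1\}^k$ as vectors, and write $\theta_T=\prod_{i\in T}\theta_i$. The Bernoulli distribution with mean $x$ is $\mathrm{Be}(x)$. By (2.1) and (2.2),

$$j\in S_i\iff\theta_i(\mathbf 1_{-j})<\theta_i(\mathbf 1).\tag{6.1}$$

The first two lemmas are standard; see [7, 18].

**Lemma 6.1.** If some attribute has no pure item, or is required by only one item, then $Q$ is neither identifying nor learnable, even among monotone parameters.

*Proof.* Start from the reference parameter. If $j$ has no pure item, the zero profile and the profile with only attribute $j$ have the same success probabilities, so mass can be moved between them. If $j$ is required only by one pure item, that item is independent of all others. Its two success probabilities can then be varied with their average fixed. In both cases infinitely many parameters give the same distribution. ∎

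Suppose that the first $k$ rows of $Q$ form $\mathcal I_k$. Let $g_j<c_j$ be the success probabilities of anchor $j$, and put

$$U_j=\begin{pmatrix}1-g_j&1-c_j\\g_j&c_j\end{pmatrix},\qquad U=\bigotimes_{j=1}^kU_j.$$

The matrix $U$ is invertible. As in the $T$-matrix construction of [14], for each set $T$ of extra items,

$$\big(P((R^1,\dots,R^k)=x,\ R^i=1\text{ for }i\in T)\big)_{x}=U(p\,\theta_T).\tag{6.2}$$

**Lemma 6.2.** Suppose that $Q$ is complete and $P(Q,\theta,p)=P(\bar Q,\bar\theta,\bar p)$, with $k$ attributes on both sides. If $\bar\theta_i=\theta_i$ for the anchors of $Q$, then the two triples are equal.

*Proof.* Equation (6.2) holds for both triples with the same $U$. Taking $T=\emptyset$ gives $\bar p=p$. Singletons give $\bar\theta=\theta$, and (6.1) gives $\bar Q=Q$. ∎

The next three propositions concern unknown $Q$-matrices.

**Proposition 6.3.** If C2 holds and C3 fails, then $Q$ has a monotone rival.

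*Proof.* Choose $j\ne j'$ such that every row of $B$ requiring $j$ also requires $j'$. Use the reference parameter, and condition on values of all attributes other than $j$, with $A^{j'}=0$. Then $A^j$ affects only its two pure items. Their responses have means $1/2$ and covariance $1/16$.

The same moments, and hence the same distribution, result if $A^j=1$ has conditional probability $16/25$ and both items have success probabilities $1/6$ and $11/16$. Make this replacement whenever $A^{j'}=0$. The two items now have success probabilities

$$\tfrac16,\ \tfrac{11}{16},\ \tfrac14,\ \tfrac34\qquad\text{at }(A^j,A^{j'})=00,\ 10,\ 01,\ 11.$$

These are monotone and satisfy (2.2) with required set $\{j,j'\}$. The new matrix has two more ones than $Q$, so it is a rival. ∎

**Proposition 6.4.** No $Q$-matrix with $m\le2k$ is learnable, even among monotone parameters.

*Proof.* By Lemma 6.1, we may assume that $Q=\binom{\mathcal I_k}{B}$, where $B$ has $n\le k$ rows and no zero column. Consider $\bar Q$ in (2.3).

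If $n<k$, replace $\bar A^1$ by $k-n+1$ attributes whose product is $\bar A^1$. Given $\bar A^1=0$, make their possible configurations equally likely. This gives a monotone model with $k$ attributes whose matrix has two equal columns. Since $Q$ is complete, that matrix is a rival.

If $n=k$, then $\bar Q$ is a rival unless $B$ is a permutation matrix. In that case $Q$ consists of two identity matrices, and Proposition 6.3 applies. ∎

**Proposition 6.5.** If attribute $j$ has at most one pure item and $\nu_j\ge(m+1)^2$, then $Q$ has a rival.

*Proof.* Use the reference parameter. If all entries of $Q$ are one, its distribution is also generated by the matrix in which every item requires only attribute 1. Otherwise, we show that the matrix of all ones is a rival. Write $\mu(x)=\bigotimes_i\mathrm{Be}(x_i)$.

For each blind $Y$, the profiles with attribute sets $Y$ and $Y\cup\{j\}$ have success probabilities that differ on at most one item. Their mixture is a product distribution. Merging these pairs expresses the response distribution as a mixture of $2^k-\nu_j$ product distributions.

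Let $\mu(c)$ be the component containing the profile $\mathbf 1$. Then $c$ is coordinatewise at least as large as the vector of any other component. This is clear if $\mathbf 1$ was not merged. If it was merged, then every $Y$ is blind. In that case the pure item for $j$, if present, has probability $1/2$ in every component, and all other coordinates of $c$ equal $3/4$.

Put $t_r=r/(8m)$ for $r=0,\dots,m$, and let $c+t$ denote coordinatewise addition. Since $\mu(c+t)$ is a polynomial in $t$ of degree at most $m$, there are real numbers $\lambda_r$ with

$$\mu(c+\tfrac15)-\sum_{r=0}^m\lambda_r\,\mu(c+t_r)=0.\tag{6.3}$$

For $r\ge1$, the distribution $\mathrm{Be}(c_i)$ is a mixture, with positive weights, of $\mathrm{Be}(c_i+t_r)$ and $\mathrm{Be}(1/8)$. Apply this for $i=1,\dots,m$ in turn, each time expanding only the term in which all earlier coordinates have been raised. This writes $\mu(c)$ as a positive mixture of $\mu(c+t_r)$ and $m$ other product distributions.

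Average these $m$ representations with the trivial one. We obtain $\mu(c)$ as a positive mixture of $1+m(m+1)$ product distributions that include every $\mu(c+t_r)$. All their vectors are at most $c+1/8$. Now add a small positive multiple of (6.3). The weights stay positive, and $\mu(c+1/5)$ becomes a component.

The response distribution is now a mixture of at most $2^k-\nu_j+m^2+m+1\le2^k$ product distributions, one of which strictly exceeds all the others on every item. Split the others into identical copies until there are $2^k$ components. Label the largest by $\mathbf 1$ and the rest arbitrarily. Conditions (2.1) and (2.2) then hold for the matrix of all ones. ∎

The last two propositions are the core of Theorem 3.2, and need some notation. Consider a simple graph on a finite set $I$. Let $W$ consist of distinct symbols $a_i,b_i$ for each vertex $i$, and $e_{il}$ for each edge $\{i,l\}$. Put

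$$C_i=\{a_i,b_i\}\cup\{e_{il}:l\text{ adjacent to }i\},\qquad C_T=\bigcup_{i\in T}C_i.$$

Let $C_i\subseteq D_i\subseteq W$, where $D_i\cap D_l=\emptyset$ for all distinct nonadjacent $i,l$. For $0<\rho\le1$, define

$$\rho_{ij}=\begin{cases}0,&j\in C_i,\\ \rho,&j\in D_i\setminus C_i,\\ 1,&j\in W\setminus D_i.\end{cases}$$

Let $\mathcal V$ be the space of real polynomials in $(h_j:j\in W)$ of degree at most one in each variable. Define operators on $\mathcal V$ by the substitutions

$$M_i:\ h_j\mapsto\rho_{ij}h_j,\qquad\bar M_i:\ h_j\mapsto1+\rho_{ij}(h_j-1),\qquad j\in W.$$

The $M_i$ commute with one another, as do the $\bar M_i$. For distinct nonadjacent $i,l$, the operators $\bar M_i$ and $M_l$ also commute, because they change disjoint sets of variables. Write $M_T$ and $\bar M_T$ for the products over $T$. We study the linear system

$$M_TG=\bar M_TG\qquad\text{for all }T\subseteq I.\tag{6.4}$$

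Set $\sigma_j=-1$ if $j$ is one of the $b_i$, and $\sigma_j=1$ otherwise. The space $\mathcal V$ has the two bases

$$u_Z=\prod_{j\in Z}\sigma_jh_j,\qquad\bar u_Z=\prod_{j\in Z}\sigma_j(h_j-1),\qquad Z\subseteq W.$$

Call $G$ *positive* if all its coefficients in both bases are strictly positive.

**Proposition 6.6.** For $\rho=1$, system (6.4) has a positive solution.

**Proposition 6.7.** For all $\rho$ sufficiently close to $1$, system (6.4) has the same rank as at $\rho=1$.

Both propositions are proved in the Appendix.

### 6.2. Proofs of the main results

**Proof of Theorem 3.1.** Suppose that $(\theta,p)$ and $(\bar\theta,\bar p)$ give the same distribution. Put $H_j=\bar U_j^{-1}U_j$ and $H=\bigotimes_jH_j$. The columns of $H_j$ sum to one, and its diagonal entries are

$$\frac{\bar c_j-g_j}{\bar c_j-\bar g_j}\qquad\text{and}\qquad\frac{c_j-\bar g_j}{\bar c_j-\bar g_j}.$$

Both are positive, because $P(R^j=1)$ lies in both $(g_j,c_j)$ and $(\bar g_j,\bar c_j)$.

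Let $W=\{j:H_j\ne\mathcal I_2\}$. By Lemma 6.2, it suffices to show that $W$ is empty. Suppose otherwise, and choose $i$, $X=S_i\cap W=\{j_1,\dots,j_d\}$ and $l_1,\dots,l_d$ as in C1. The items $l_t$ are necessarily distinct.

By (6.2), $H(p\theta_T)=\bar p\bar\theta_T$ for every set $T$ of extra items. Hence $H(p\theta_i\theta_T)=\bar\theta_iH(p\theta_T)$ whenever $i\notin T$. We now shift the item parameters, a device from [14, 18]. For any constants $\gamma_t$, linearity gives

$$H(p\theta_if)=\bar\theta_iH(pf),\qquad f=\prod_{t=1}^d(\theta_{l_t}-\gamma_t).$$

The factors $H_j$ with $j\notin S_i$ commute with multiplication by $\bar\theta_i$, so they can be cancelled. Those with $j\in S_i\setminus W$ are identities. Fix all attributes outside $X$ at one, and put $H_X=\bigotimes_{j\in X}H_j$. We obtain

$$\sum_{x\in\{0,1\}^X}H_X(z,x)\,\{\theta_i(x)-\bar\theta_i(z)\}\,p(x)f(x)=0\qquad\text{for all }z\in\{0,1\}^X.\tag{6.5}$$

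For $t<d$, take $\gamma_t=\theta_{l_t}(\mathbf 1_{-j_t})$. If the first zero of $x$ is at $j_t$ with $t<d$, then $\theta_{l_t}(x)=\gamma_t$ by C1, and so $f(x)=0$. Thus $f$ is supported on $\mathbf 1$ and $\mathbf 1_{-j_d}$. By (2.2), we can choose $\gamma_d$ to make its support either one of these two points.

For each of these two points $x$, equation (6.5) now shows that $H_X(z,x)\ne0$ implies $\bar\theta_i(z)=\theta_i(x)$. The diagonal of $H_X$ is positive, so $\bar\theta_i$ and $\theta_i$ agree at both points. Since $\theta_i(\mathbf 1_{-j_d})\neq\theta_i(\mathbf 1)$, it follows that

$$H_X(\mathbf 1,\mathbf 1_{-j_d})=H_X(\mathbf 1_{-j_d},\mathbf 1)=0.$$

Hence $H_{j_d}$ is diagonal, and therefore equals $\mathcal I_2$. This contradicts $j_d\in W$.

In the special case stated in the theorem, C1 holds with $i$ any extra item meeting $W$, and $l_t$ any other extra item requiring $j_t$. ∎

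**Proof of Theorem 3.2.** By Lemma 6.1, we may assume that $B$ has no zero column.

*Step 1: assigning roles to attributes.* Associate a set $\mathcal N(j)$ with each attribute $j$. It contains two symbols $(i,1),(i,2)$ for each extra item $i$ requiring $j$, and a symbol $\{i,l\}$ for each pair of such items. The union $\mathcal N(W)$ of these sets over $j\in W$ has $n_2(W)+2n_1(W)$ elements.

Choose an inclusion-minimal nonempty $W$ satisfying (3.1). Then $|W|\ge2$, and $|\mathcal N(W')|>|W'|$ for every nonempty proper subset $W'$. Deleting one element shows that $|\mathcal N(W)|=|W|$. Hall's marriage theorem now gives a bijection from $W$ to $\mathcal N(W)$ that sends each $j$ into $\mathcal N(j)$. Denote the attributes sent to $(i,1)$, $(i,2)$ and $\{i,l\}$ by $a_i$, $b_i$ and $e_{il}$.

Let $I$ be the set of extra items meeting $W$. Join two of them if they share an attribute in $W$, and set $D_i=S_i\cap W$. This is the setting of system (6.4).

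*Step 2: a positive solution with $\rho<1$.* By Proposition 6.7, the orthogonal projection onto the solution space is continuous at $\rho=1$. Positivity is an open condition, so Proposition 6.6 gives a positive solution

$$G=\sum_Zx_Zu_Z=\sum_Z\bar x_Z\bar u_Z$$

for some $\rho\in(0,1)$. Put $\phi_i(Z)=\prod_{j\in Z}\rho_{ij}$ and $\phi_T=\prod_{i\in T}\phi_i$. Then $M_iu_Z=\phi_i(Z)u_Z$ and $\bar M_i\bar u_Z=\phi_i(Z)\bar u_Z$. Thus

$$\sum_Zx_Z\phi_T(Z)u_Z=\sum_Z\bar x_Z\phi_T(Z)\bar u_Z,\qquad T\subseteq I.\tag{6.6}$$

*Step 3: passing to probabilities.* For $j\in W$, take $c_j=\bar c_j=3/4$. Take $(g_j,\bar g_j)=(1/2,1/4)$ if $\sigma_j=1$, and $(g_j,\bar g_j)=(1/4,1/2)$ if $\sigma_j=-1$. Let $\mu_Z$ and $\bar\mu_Z$ be the resulting distributions of the anchors of $W$, for a subject whose missing attributes in $W$ are exactly $Z$.

Define a linear map from the span of $1,h_j$ to signed measures on $\{0,1\}$ by sending $1$ to $\mathrm{Be}(3/4)$ and

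$$h_j\mapsto2\,\mathrm{Be}(\tfrac12)\quad\text{if }\sigma_j=1,\qquad-h_j\mapsto\mathrm{Be}(\tfrac14)\quad\text{if }\sigma_j=-1.$$

It sends $\sigma_j(h_j-1)$ to $\mathrm{Be}(1/4)$ in the first case and to $2\,\mathrm{Be}(1/2)$ in the second. The tensor product of these maps therefore sends $u_Z$ and $\bar u_Z$ to positive multiples of $\mu_Z$ and $\bar\mu_Z$. Applying it to (6.6) gives positive numbers $\pi_Z,\bar\pi_Z$ with

$$\sum_Z\pi_Z\phi_T(Z)\mu_Z=\sum_Z\bar\pi_Z\phi_T(Z)\bar\mu_Z,\qquad T\subseteq I.\tag{6.7}$$

The case $T=\emptyset$ shows that $\pi$ and $\bar\pi$ have the same total mass. Normalize it to one.

*Step 4: the two models.* Let the set $Z(\mathbf A)$ of missing attributes in $W$ have distribution $\pi$ in one model and $\bar\pi$ in the other. In both models, let the attributes outside $W$ be uniform and independent of $Z(\mathbf A)$, and give their anchors the reference probabilities. Put $\phi_i=1$ for extra items outside $I$. For every extra item, use in both models

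$$\theta_i(\mathbf A)=\frac14+\frac12\,\phi_i(Z(\mathbf A))\prod_{j\in S_i\setminus W}A^j.$$

This function is monotone and satisfies (2.1). It satisfies (2.2) because $\rho<1$.

Condition on the attributes outside $W$. By (6.7), the two models give the same expectation to the product of $\prod_{i\in T}(2R^i-\frac12)$ and any function of the anchors of $W$, for every set $T$ of extra items. These expectations determine the joint distribution of the extra items and the anchors of $W$. The other anchors are conditionally independent of these responses and have the same distribution in both models. Hence the response distributions agree, although $g_j\ne\bar g_j$ for $j\in W$. ∎

**Proof of Theorem 4.1.** Part (b) follows from part (a) and Propositions 6.3 and 6.5. For part (a), we use the classical diagonalization method of latent structure analysis [2]; see also [1]. The rank argument for the number of attributes appears in [12].

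Let $U$ and $V$ be the conditional probability matrices of the two identity blocks. Their joint probability table is $F=U\operatorname{diag}(p)V^\top$, which has rank $2^k$. Hence no model with fewer attributes gives the same distribution. For any competing triple with $k$ attributes, the corresponding matrices $\bar U$ and $\bar V$ must be invertible.

For an item $i$ of $B$, let $F_i$ be the table of the two blocks jointly with the event $R^i=1$. Then

$$F_iF^{-1}=U\operatorname{diag}(\theta_i)U^{-1}=\bar U\operatorname{diag}(\bar\theta_i)\bar U^{-1}.$$

For a set $T$ of items of $B$, let $E_T$ be the intersection, over $i\in T$, of the eigenspaces of these matrices for their largest eigenvalues. Put $S_T=\bigcup_{i\in T}S_i$. By (2.1) and (2.2),

$$E_T=\operatorname{span}\{U_{\mathbf A}:A^j=1\text{ for }j\in S_T\}=\operatorname{span}\{\bar U_{\mathbf A}:A^j=1\text{ for }j\in\bar S_T\},$$

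where $U_{\mathbf A}$ denotes a column of $U$. Comparing dimensions gives $|S_T|=|\bar S_T|$.

If $T$ contains all items of $B$, then $S_T=[k]$ by C3. So $E_T$ is a line, and $\bar U_{\mathbf 1}=U_{\mathbf 1}$, since both are probability vectors.

Now let $T_j$ consist of the items of $B$ that do not require $j$. By C3, $S_{T_j}=[k]\setminus\{j\}$, so $\bar S_{T_j}$ also omits exactly one attribute. The planes $E_{T_j}$ are distinct, so these omitted attributes are distinct. Relabel the competing attributes so that $\bar S_{T_j}=[k]\setminus\{j\}$.

Choose an item $i$ of $B$ requiring $j$. On $E_{T_j}$, the matrix $F_iF^{-1}$ has the eigenvectors $U_{\mathbf 1}$ and $U_{\mathbf 1_{-j}}$, with different eigenvalues. The vector $\bar U_{\mathbf 1_{-j}}$ is an eigenvector in this plane and is not proportional to $\bar U_{\mathbf 1}$. Hence $\bar U_{\mathbf 1_{-j}}=U_{\mathbf 1_{-j}}$.

For each anchor $i$ of the first block, $\bar\theta_i$ and $\theta_i$ therefore agree at $\mathbf 1$ and at every $\mathbf 1_{-j}$. By (6.1), the anchor is pure for the same attribute in both models, and it has the same two success probabilities. Lemma 6.2 completes the proof. ∎

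**Proof of Corollary 4.2.** Conditions C2 and C3 are preserved under block diagonal sums, which gives one direction. Conversely, let $Q_1$ consist of three copies of $\mathcal I_r$. In $\operatorname{diag}(Q,Q_1)$, every attribute has at least $2^r$ blind sets, and there are $m+3r$ items. Thus C4 holds for large $r$. By Theorem 4.1(b), the sum satisfies C2 and C3, and hence so does $Q$. ∎

**Proof of Corollary 4.3.** By Hoeffding's inequality and the Borel–Cantelli lemma, almost surely the true triple fits for all large $N$. For such $N$, we have $\hat k\le k$, and every fitting distribution is within $2N^{-1/3}$ of the truth. The table $F$ is nonsingular at the truth and singular under every model with fewer attributes. Hence $\hat k=k$ eventually.

The true triple belongs to some $\Theta(k,t_0)$, so eventually the estimator belongs to this compact set. Every limit point gives the true distribution. By Theorem 4.1(a), it is a relabeling of the true triple. Since there are finitely many $Q$-matrices, the assertions follow. ∎

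**Proof of Theorem 2.3.** (a) Put $n=L(k)-k$, and let the columns of $B$ indicate $k$ distinct pairs from $n$ items. By minimality of $n$, no row is zero. Theorem 3.1 gives the upper bound. Conversely, an identifying matrix is complete. If it has $n$ extra items, Theorem 3.2 with $W=[k]$ gives

$$k<\binom n2+2n<\binom{n+2}2.$$

Hence $k+n\ge L(k)-2$.

(b) The lower bound is Proposition 6.4. For the upper bound, write $s=s(k)$. Use two identity matrices and a matrix $B$ whose columns indicate $k$ distinct $\lfloor s/2\rfloor$-subsets of $s$ items. By Sperner's theorem, an $n$-set has at most $\binom n{\lfloor n/2\rfloor}$ pairwise incomparable subsets. The minimality of $s$ therefore excludes zero rows, and Theorem 4.1(a) applies.

The lower bounds in (a) and (b) used only monotone parameters, and the upper bounds hold in any subclass. This proves the last sentence of the theorem.

(c) Suppose that $m\le2k+s-1$. If C2 holds, then C3 fails by Sperner's theorem, and Proposition 6.3 gives a rival.

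Otherwise, let $X$ be the set of attributes with at most one pure item, and put $t=|X|\ge1$. The number $q$ of items that are not pure satisfies

$$q\le m-2(k-t)\le2t+s-1.$$

Put $\omega_j=\sum_i2^{2-|S_i|}$, where the sum is over the items that require $j$ and are not pure. Let $Y$ be a uniform random subset of $[k]\setminus\{j\}$. The events $S_i\setminus\{j\}\not\subseteq Y$ are decreasing. By Harris's inequality, the probability of their intersection is at least the product of their probabilities. Since $1-x\ge2^{-2x}$ on $[0,1/2]$,

$$\nu_j\ge2^{k-1}\prod_i\big(1-2^{1-|S_i|}\big)\ge2^{k-1-\omega_j}.$$

If $t=1$, the attribute in $X$ has $\omega_j\le q\le s+1$. If $t\ge2$, use $d\,2^{2-d}\le2$ for $d\ge2$ to get $\sum_{j\in X}\omega_j\le2q$. Then some $j\in X$ has $\omega_j\le2q/t\le s+3$. In both cases, some $j\in X$ has $\nu_j\ge2^{k-s-4}$.

By Proposition 6.5, it remains to check that $2^{k-s-4}\ge(2k+s)^2$. For $23\le k\le35$, we have $s=7$. At $k=23$ the inequality reads $4096\ge2809$, and at each later step the left side doubles while the right side does not. For $k\ge36$, we have $s\ge8$ and $k>\binom{s-1}3\ge5(s-1)$. Hence

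$$2^{k-s-4}\ge2^{4k/5-5}\ge9k^2\ge(2k+s)^2.\qquad∎$$

## Appendix: Technical proofs

At $\rho=1$, the operator $M_T$ sets the variables in $C_T$ to zero, and $\bar M_T$ sets them to one.

**Proof of Proposition 6.6.** Let $F\subseteq I$. Suppose that $G$ involves only the variables attached to vertices in $F$ and to edges within $F$. Suppose also that $M_iG=\bar M_iG=0$ for every $i\in F$. Then $G$ solves (6.4): both sides vanish if $T$ meets $F$, and both equal $G$ otherwise.

Abbreviate $u_{\{j\}}$ to $u_j$, and put $w_i=2h_{a_i}-h_{b_i}-h_{a_i}h_{b_i}$. Direct expansion gives

$$w_i=2u_{a_i}+u_{b_i}+u_{a_i}u_{b_i}=\bar u_{a_i}+2\bar u_{b_i}+\bar u_{a_i}\bar u_{b_i}.\tag{A.1}$$

In particular, $M_iw_i=\bar M_iw_i=0$. We also have

$$h_j=u_j=1+\bar u_j\quad\text{if }\sigma_j=1,\qquad1-h_{b_i}=1+u_{b_i}=\bar u_{b_i}.\tag{A.2}$$

Fix $Z\subseteq W$, and let $E$ be the set of edge symbols in $Z$. Let $F_1$ consist of the vertices $i$ for which $Z$ meets $\{a_i,b_i\}$. Let $F_2$ consist of the other vertices incident with an edge in $E$. Define

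$$G_Z=\prod_{e\in E}h_e\prod_{i\in F_1}w_i\prod_{i\in F_2}(1-h_{b_i}),\qquad\bar G_Z=\prod_{e\in E}(h_e-1)\prod_{i\in F_1}w_i\prod_{i\in F_2}h_{a_i}.$$

Both polynomials meet the conditions of the first paragraph with $F=F_1\cup F_2$. For $i\in F_1$, this follows from the factor $w_i$. For $i\in F_2$, one of $M_i,\bar M_i$ annihilates an edge factor, and the other annihilates the vertex factor. So both polynomials solve (6.4).

By (A.1) and (A.2), $G_Z$ has nonnegative coefficients in both bases and a positive coefficient on $u_Z$. Likewise, $\bar G_Z$ has nonnegative coefficients in the second basis and a positive coefficient on $\bar u_Z$. Hence $\sum_ZG_Z+\varepsilon\sum_Z\bar G_Z$ is a positive solution for small $\varepsilon>0$. ∎

**Proof of Proposition 6.7.** We find linear relations among the equations that hold for every $\rho$, and show that there are no others at $\rho=1$.

Let $\mathcal V_T\subseteq\mathcal V$ consist of the polynomials that involve no variable in $C_T$, and put $\mathcal Y=\bigoplus_{\emptyset\ne T\subseteq I}\mathcal V_T$. For $y\in\mathcal Y$, set $y_\emptyset=0$. The solutions of (6.4) form the kernel of

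$$\Delta_\rho:\mathcal V\to\mathcal Y,\qquad(\Delta_\rho G)_T=M_TG-\bar M_TG.$$

Write $Ti$ for $T\cup\{i\}$. Define a linear map $\Psi_\rho$ on $\mathcal Y$ with components

$$(\Psi_\rho y)_{T,i,l}=y_{Til}-\bar M_iy_{Tl}-M_ly_{Ti}+M_l\bar M_iy_T,\tag{A.3}$$

indexed by $T\subseteq I$ and ordered pairs of distinct nonadjacent vertices $i,l\notin T$. We have $\Psi_\rho\Delta_\rho=0$, because the commutation relations give

$$M_iM_l-\bar M_iM_l-M_lM_i+M_l\bar M_i=0,\qquad\bar M_i\bar M_l-\bar M_i\bar M_l-M_l\bar M_i+M_l\bar M_i=0.$$

Consequently,

$$\operatorname{rank}\Delta_\rho+\operatorname{rank}\Psi_\rho\le\dim\mathcal Y.\tag{A.4}$$

Near $\rho=1$, each rank is at least its value at $1$. It therefore suffices to prove equality in (A.4) at $\rho=1$.

So let $\rho=1$ and $\Psi_1y=0$. We construct $G$ with $\Delta_1G=y$, identifying $\mathcal V$ with the functions on $\{0,1\}^W$.

Fix $h\in\{0,1\}^W$. Call a vertex $i\notin T$ *free after $T$* if $h$ is constant on $C_i\setminus C_T$. This set contains $a_i$, so the constant is $h_{a_i}$. A free vertex remains free when other vertices are added to $T$. Define $\Phi_T(h)$ by downward recursion on $T$. If no vertex is free after $T$, set $\Phi_T(h)=0$. Otherwise, choose a free vertex $i$ and set

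$$\Phi_T(h)=h_{a_i}\{y_T(h)-y_{Ti}(h)\}+\Phi_{Ti}(h).\tag{A.5}$$

We claim that the choice of $i$ does not matter. Assume this for all larger sets, and let $i$ and $l$ both be free after $T$. We may evaluate the two choices by adding $i$ and then $l$, or $l$ and then $i$. The results differ by

$$(h_{a_i}-h_{a_l})\,\{y_T(h)-y_{Ti}(h)-y_{Tl}(h)+y_{Til}(h)\}.\tag{A.6}$$

This vanishes if $h_{a_i}=h_{a_l}$. Otherwise, by symmetry, let $h_{a_i}=1$ and $h_{a_l}=0$. Then $i$ and $l$ are nonadjacent, since an edge symbol $e_{il}$ would lie in both $C_i\setminus C_T$ and $C_l\setminus C_T$.

None of the four functions in (A.3) depends on the coordinates in $C_T$. Outside $C_T$, the point $h$ is already one on $C_i$ and zero on $C_l$. Thus the operators in (A.3) have no effect on the values at $h$. The second factor in (A.6) is therefore $(\Psi_1y)_{T,i,l}(h)=0$, which proves the claim.

By downward induction in (A.5), $\Phi_T(h)$ does not depend on the coordinates in $C_T$. Put $G=\Phi_\emptyset$. Suppose that $h$ takes the constant value $x$ on $C_T$. Then every vertex of $T$ is free from the start. Adding these vertices first and telescoping gives

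$$G(h)=-x\,y_T(h)+\Phi_T(h).$$

Subtracting the case $x=1$ from the case $x=0$ yields $M_TG-\bar M_TG=y_T$. Hence $\ker\Psi_1=\operatorname{im}\Delta_1$, and equality holds in (A.4). ∎

**Proof of the assertion in Remark 4.2.** We use the splitting theorem of Lovitz and Petrov [15, Theorem 4]. Let $E$ be a finite multiset of at least two nonzero product tensors whose $i$th factors span a space of dimension $d_i$. If $\dim\operatorname{span}E\le\sum_i(d_i-1)$, then $E$ splits into two nonempty parts whose spans form a direct sum.

Suppose that a competing triple gives the true distribution. Apply the theorem repeatedly to the $16$ conditional response distributions, eight from each model. This partitions them into groups with independent spans, such that the members of a group of size $r$ disagree on at most $r-1$ items. In total, at most $15$ items show a disagreement within some group. We can therefore choose one item of each of the four repeated types on which every group is constant.

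The equality of the two mixtures holds group by group, so every group contains members from both models. The four chosen items separate all true profiles, except possibly $000$ and $001$. Hence the other six true profiles lie in six distinct groups that contain no further true profile. Together, these six groups contain at most seven competing profiles.

Consider the chosen item of type $\{1\}$. Its competing success probability is maximal exactly on the competing profiles in the four groups with $A^1=1$. There are four or five of these, and by (2.1) and (2.2) their number is a power of two. So there are four. The same holds for type $\{2\}$. Each of the six groups thus consists of one true and one competing distribution, and these are equal.

After relabeling, the first two chosen items require $\{1\}$ and $\{2\}$ in the competing model. The maximizing set of the third has two elements, lies in $\{A^1=1\}$, and does not lie in $\{A^2=1\}$. That item therefore requires $\{1,3\}$. Similarly, the fourth requires $\{2,3\}$.

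Membership in these four maximizing sets determines each of the six profiles, so their labels agree in the two models. In particular, $\bar\theta=\theta$ at $\mathbf 1$ and at every $\mathbf 1_{-j}$. Equation (6.1) and Lemma 6.2 now show that the triples are equal. ∎
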